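\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{All the cumulants of the trajectory information for random trap models: \\
anomalous scalings and limit laws on homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivatives at $\beta=1$ of the Ruelle pressure $\psi(\beta)$ of a Markov process are, up to sign,
the cumulants of the information of its trajectories. For random trap models with trapping times of tail
index $\mu$, the first two were known on the directed ring. We analyze all of them, in discrete and in
continuous time, on arbitrary vertex-transitive graphs of $L$ sites. For $0<\mu<2$, they reduce to the
perturbation coefficients of a random walk in a L\'evy potential. In the glassy phase $0<\mu<1$, we prove
that the cumulant of order $n$ has the exact scale $\overline{\eta}^{\,n}g^{n-1}L^{n-1/\mu}$, where
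$\overline\eta$ is the mean entropy per visit and $gL$ is the mean hitting time of the graph, and that it
is never self-averaging. The joint limit laws are obtained for the tori of any dimension, the hypercube,
the complete graph, and the directed and biased rings. On the directed ring, the solution covers every
$\mu>0$: the cumulant of order $n\geq2$ converges for $\mu>n$, grows logarithmically for $\mu=n$, and
remains random for $\mu<n$.
\end{abstract}

\maketitle

\section{Introduction}

The thermodynamic formalism of Ruelle \cite{ruelle} treats trajectories as the configurations of a model
of statistical physics. For Markov processes \cite{gaspard,lecomte}, its central object is the pressure
$\psi(\beta)$, which governs the large deviations \cite{touchette} of the information of a trajectory.
Its expansion at $\beta=1$ generates the Kolmogorov-Sinai entropy $h_{KS}$, the scaled variance $V_{KS}$
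and all the higher cumulants. In disordered media the pressure is very sensitive to rare regions
\cite{appert}, so these cumulants are natural probes of glassiness.

For random trap models \cite{bouchaud} with trapping times of tail index $\mu$, the closest earlier work
is that of Monthus \cite{monthus}. She computed $h_{KS}$ and $V_{KS}$ on the directed ring of $L$ sites,
and found that they stop being self-averaging below $\mu=1$ and $\mu=2$ respectively. She left open the
limit law of $V_{KS}$ for $\mu<1$, and anticipated further transitions for the higher cumulants.
Related studies concern the large deviations of the current \cite{duijvendijk} and of the activity
\cite{tapias}, and the sample-to-sample fluctuations of the drift and of the diffusion coefficient
\cite{akimoto1,akimoto2}. In particular, the scale $L^{2-1/\mu}$ of $V_{KS}$ is also that of the
diffusion coefficient on the biased ring \cite{akimoto2}. At the level of the process itself, the scaling
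limits are the singular diffusion of Ref. \cite{fin} in one dimension and the K-process
\cite{fontes,jara} on higher tori and mean-field graphs. To our knowledge, the cumulants of the
information have not been analyzed beyond order two, nor their limit laws beyond the directed ring.

Here we treat all orders $n$ and all homogeneous graphs, where no closed equation for the pressure is
available in general. Our main conclusions will be the following.

(i) For $0<\mu<2$, on any homogeneous graph, all the cumulants are given asymptotically by the single
formula of Eq. \ref{main}.

(ii) In the glassy phase $0<\mu<1$, on any homogeneous graph, every cumulant has exactly the scale of
Eq. \ref{scale1} and is non-self-averaging. For $1\le\mu<2$, the analogous statement holds for $V_{KS}$ on
any homogeneous graph, and for every $n\ge2$ on the graphs listed in (iii).

(iii) For $0<\mu<2$, the joint limit laws fall into three classes: the tori of dimension $d\ge2$, the
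hypercube and the complete graph; the directed and biased rings; and the symmetric ring.

(iv) On the directed ring, the cumulant of order $n$ has its transition exactly at $\mu=n$. The L\'evy
law found for $1<\mu<n$ also holds on rapidly mixing graphs.

The plan is the following. Section \ref{sec_model} introduces the models and an exact equation for the
pressure. Section \ref{sec_series} solves it to all orders for $0<\mu<2$, and section \ref{sec_nsa}
establishes the lack of self-averaging. The limit laws are computed in section \ref{sec_laws}, and
arbitrary $\mu>1$ is considered in section \ref{sec_large}. Section \ref{sec_conclusion} concludes.
Appendices \ref{app_green} and \ref{app_multi} prove two estimates, and Appendix \ref{app_levy} recalls
the properties of L\'evy sums that we use.

\section{Reminder on the Ruelle pressure for random trap models}
\label{sec_model}

\subsection{Parametrization in terms of a homogeneous graph and of $L$ trapping times}

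Let $p_{yx}$ be the probability that a jump from $y$ lands on $x$, with $p_{yy}=0$. We call the graph
\emph{homogeneous} if $p$ is irreducible, if the permutations preserving $p$ act transitively on the $L$
sites, and if the ratio of two non-zero entries of $p$ is at most a fixed constant $C_0$. Then $p$ is
doubly stochastic, and the entropy of one jump $\eta_0=-\sum_x p_{yx}\ln p_{yx}$ does not depend on $y$.
We consider any sequence of such graphs with $L\to\infty$. Neither reversibility nor a bound on the degree
is assumed.

The trapping times $\tau_x>1$ are independent, with density $q(\tau)=\mu\tau^{-1-\mu}$. The
continuous-time generator $w$ and the discrete-time Markov matrix $W$ are
\begin{equation}
w_{x,y}=\frac{p_{yx}-\delta_{x,y}}{\tau_y},\qquad W_{x,y}=\delta_{x,y}+w_{x,y}.
\end{equation}
The directed ring of Ref. \cite{monthus} corresponds to $p_{y,y+1}=1$.

Probabilities and averages over the disorder are denoted by $\mathbb P$ and by an overline. We write
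$O_P(1)$ for a tight sequence and $o_P(1)$ for a sequence that vanishes in probability. Constants $C$ may
depend on $\mu$, on $C_0$, on the order of the expansion and on the cutoff $M$ introduced below, but never
on the graph.

\subsection{Eigenvalue equation for the $\beta$-deformed matrix}

The pressure is defined by $\sum{\cal P}^\beta\simeq e^{T\psi(\beta)}$, where the sum runs over the
trajectories of duration $T$, and where $T\to\infty$ is taken before $L\to\infty$. The cumulant of order
$n$ of $-\ln{\cal P}$ per unit time is $(-1)^n\psi^{(n)}(1)$, so that $h_{KS}=-\psi'(1)$ and
$V_{KS}=\psi''(1)$.

In discrete time, $e^{\psi}$ is the Perron eigenvalue of the matrix with entries $W_{x,y}^\beta$. In
continuous time, $\psi$ is the top eigenvalue of the matrix with off-diagonal entries $w_{x,y}^\beta$ and
diagonal entries $\beta w_{y,y}$ \cite{lecomte,monthus}. Put $\beta=1+\epsilon$,
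$z=\sum_xp_{yx}^\beta$ and $p^{[\beta]}_{yx}=p_{yx}^\beta/z$. In both cases the positive left eigenvector
$l$ satisfies
\begin{equation}
\sum_xp^{[\beta]}_{yx}\,l_x=(1+v_y)\,l_y, \label{eigen}
\end{equation}
where, in continuous and in discrete time respectively,
\begin{eqnarray}
1+v_y&=&z^{-1}\tau_y^{\epsilon}\left[1+\epsilon+\psi\,\tau_y\right],\nonumber\\
1+v_y&=&z^{-1}\tau_y^{\epsilon}\left[1+(\tau_y-1)\big(1-(1-1/\tau_y)^\epsilon\big)+(e^\psi-1)\,\tau_y\right].
\label{defv}
\end{eqnarray}
Write $v_y=\sum_{j+k\ge1}v_{jk}(\tau_y)\epsilon^j\psi^k$. Then $v_{01}=\tau$, while $v_{10}=\eta(\tau)$
is the entropy per visit, which reads in the two cases
\begin{equation}
\eta(\tau)=\eta_0+\ln\tau+1,\qquad \eta(\tau)=\eta_0+\ln\tau-(\tau-1)\ln(1-1/\tau).
\end{equation}
One has $\ln z=-\epsilon\eta_0+\chi(\epsilon)$, where $\chi$ is the cumulant generating function of a
centered variable bounded by $\ln C_0$. Moreover, $(\tau-1)|\ln(1-1/\tau)|^j$ is bounded for each
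$j\ge1$. With $\ell=1+\eta_0+\ln\tau$, this gives
\begin{equation}
|v_{j0}|\le C\ell^j,\qquad |v_{jk}|\le C\tau\ell^j\quad(k\ge1),\qquad
\ell\le C\,\overline\eta\,(1+\ln\tau). \label{vbounds}
\end{equation}
These properties are common to the two dynamics, which will be treated together.

\subsection{Exact equation for the pressure in terms of the Green function}

Let $\Pi$ be the matrix with all entries $1/L$. The Green function $G$ of the walk without traps is
defined by $(1-p)G=G(1-p)=1-\Pi$ and $\Pi G=G\Pi=0$, and $G^{[\beta]}$ is that of $p^{[\beta]}$. We set
\begin{equation}
g=G_{xx},\qquad \gamma_{xy}=G_{xy}/g.
\end{equation}
Appendix \ref{app_green} shows that $gL$ is the mean number of jumps needed to hit a given site from a
uniform starting point, and that
\begin{equation}
g\ge\tfrac14,\qquad|\gamma_{xy}|\le1,\qquad
\big|\partial_\beta^jG^{[\beta]}_{xy}\big|_{\beta=1}\le C\,g\,(gL)^{j/2}. \label{gbounds}
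\end{equation}

Normalize $\sum_xl_x=L$ and view $v$ as a diagonal matrix. Summing Eq. \ref{eigen} over $y$ gives
$\sum_yv_yl_y=0$, while applying $G^{[\beta]}$ gives $l={\bf 1}-G^{[\beta]}vl$. For small $\epsilon$, the
elimination of $l$ yields the Brillouin-Wigner equation
\begin{equation}
\sum_{r\ge1}(-1)^{r-1}\,{\bf 1}^{\sf T}v\,\big(G^{[\beta]}v\big)^{r-1}{\bf 1}=0. \label{secular}
\end{equation}
Its first order gives, on any homogeneous graph,
\begin{equation}
h_{KS}=\frac{H}{\Sigma},\qquad H=\sum_x\eta(\tau_x),\qquad\Sigma=\sum_x\tau_x. \label{hks}
\end{equation}

\section{Series expansion around $\beta=1$ to all orders for $0<\mu<2$}
\label{sec_series}

\subsection{The auxiliary walk in a L\'evy potential}

Put $a=L^{1/\mu}$ and $\theta_L=\Sigma/a$. By Appendix \ref{app_levy},
\begin{equation}
\frac{H}{L\overline\eta}=1+o_P(1),\qquad\frac1{\theta_L}=O_P(1),\qquad
\theta_L=O_P(L^\kappa)\ \text{ for some }\kappa<\tfrac12. \label{theta}
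\end{equation}
For a function $f$ of the trapping time, let $f^\circ_x=f(\tau_x)-L^{-1}\sum_yf(\tau_y)$. We introduce
the uniform weight $\nu_x=1/L$ and the centered L\'evy potential $\zeta=(\tau/a)^\circ$. The
\emph{chain} built on $r$ weights is
\begin{equation}
[m_1,\dots,m_r]=\sum_{x_1,\dots,x_r}m_1(x_1)\,\gamma_{x_1x_2}\,m_2(x_2)\cdots\gamma_{x_{r-1}x_r}\,m_r(x_r),
\end{equation}
and it is abbreviated as $[m]_r$ when all the weights equal $m$. Define the power series
${\cal E}(\sigma)=\sum_{n\ge2}{\cal E}_n\sigma^n$ recursively by
\begin{equation}
{\cal E}=\sum_{r\ge2}\,[\sigma\zeta-{\cal E}\nu]_r. \label{defE}
\end{equation}
Each ${\cal E}_n$ is a polynomial in chains, homogeneous of degree $n$ in $\zeta$. For instance,
${\cal E}_2=[\zeta]_2$, ${\cal E}_3=[\zeta]_3$ and ${\cal E}_4=[\zeta]_4-[\zeta]_2[\zeta,\nu,\zeta]$.
The derivation of Eq. \ref{secular}, repeated with $gv={\cal E}\nu-\sigma\zeta$, shows that
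\begin{equation}
\frac{{\cal E}(\sigma)}{gL}\ \text{ is the top eigenvalue of }\ p-1+\frac{\sigma}{g}\,{\rm diag}(\zeta).
\label{anderson}
\end{equation}

To estimate chains, we condition on the event $\max_x\tau_x\le Ma$, whose probability is at least
$1-M^{-\mu}$, and we let $M\to\infty$ at the end. The trapping times then remain independent, with a
truncated law whose average is denoted by $\mathbb E_M$. Define the norm
\begin{equation}
N(f)=\big(L\,\mathbb E_Mf^2\big)^{1/2}+\sup_{1<\tau\le Ma}|f(\tau)|.
\end{equation}
Appendix \ref{app_multi} proves the following bound. If every weight of a chain is either $\nu$ or some
$f_i^\circ$, and if its bonds are any deterministic kernels bounded by one, then
\begin{equation}
\big(\mathbb E_M\,{\rm chain}^2\big)^{1/2}\le C\prod_iN(f_i). \label{multi}
\end{equation}
Since $\mu<2$, a direct integration gives
\begin{equation}
N(\tau/a)\le C,\qquad N\big(1_{\tau\le\delta a}\,\tau/a\big)\le C\delta^{1-\mu/2}\quad(0<\delta\le1).
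\label{norms}
\end{equation}
In particular, ${\cal E}_n=O_P(1)$.

\subsection{Reduction of the pressure to the auxiliary problem}

We replace the variables $(\epsilon,\psi)$ by $(s,u)$ via
\begin{equation}
\epsilon=\frac{s\,\theta_L}{gH}=\frac{s}{g\,a\,h_{KS}},\qquad\psi=-\frac{\sigma}{ga},\qquad
\sigma=s-\frac{u}{\theta_L}. \label{rescale}
\end{equation}
The linear part of $gv_x$ is $s\theta_L\eta(\tau_x)/H-\sigma\tau_x/a$, and its sum over $x$ is $u$.
One thus has exactly
\begin{equation}
gv=-(\sigma\zeta-u\nu)+\frac{s\,\theta_L}{H}\,\eta^\circ+\sum_{j+k\ge2}s^j(-\sigma)^k\omega_{jk},
\qquad\omega_{jk}(x)=g\,v_{jk}(\tau_x)\Big(\frac{\theta_L}{gH}\Big)^j(ga)^{-k}. \label{gv}
\end{equation}
Each correction is a random scalar times a deterministic function of $\tau_x$. It splits into a centered
part, controlled by its norm $N$, and its total mass times $\nu$. Put $\varrho=\theta_L(\ln L)/L$ and use
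Eqs \ref{vbounds}, \ref{gbounds} and \ref{theta}.

(a) The term $\theta_L\eta^\circ/H$ has zero mass and norm $O_P(\theta_L/\sqrt L)$.

(b) For $j\ge2$, $|\omega_{j0}|\le O_P(1)\,\varrho^j$. Its mass is $O_P(L\varrho^j)$ and its norm is
$O_P(\sqrt L\varrho^j)$.

(c) For $k\ge1$ and $j+k\ge2$, $|\omega_{jk}(x)|\le O_P(1)\,\varrho^ja^{1-k}\tau_x/a$. Its mass is
$O_P(\theta_L\varrho^ja^{1-k})$ and its norm is $O_P(\varrho^ja^{1-k})$.

(d) In $G^{[\beta]}/g$, the coefficient of $s^j$ with $j\ge1$ is a bounded deterministic kernel times a
scalar $O_P\big((\theta_L/\sqrt L)^j\big)$.

All these masses, norms and scalars vanish in probability, because $\kappa<1/2$ and $a\ge\sqrt L$. By
Eq. \ref{multi}, any chain containing one of these corrections is $o_P(1)$. After multiplication by $g$,
Eq. \ref{secular} therefore becomes
\begin{equation}
u=\sum_{r\ge2}\,[\sigma\zeta-u\nu]_r+{\cal R}(s,u), \label{reduced}
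\end{equation}
where ${\cal R}$ has no terms of total degree below two, and where each of its Taylor coefficients is
$o_P(1)$.

Each Taylor coefficient of the solution $u(s)$ is a fixed polynomial in finitely many coefficients of the
right-hand side, all of which are tight. Dropping ${\cal R}$ thus changes it by $o_P(1)$. Without
${\cal R}$, Eq. \ref{reduced} is Eq. \ref{defE}, so that it reads $u={\cal E}(s-u/\theta_L)$. Since
$\psi=-h_{KS}\epsilon+u/(g\Sigma)$, we obtain for every $n\ge2$
\begin{equation}
\boxed{\ \psi^{(n)}(1)=\frac{(g\,a\,h_{KS})^n}{g\,\Sigma}\,\big[X_n+o_P(1)\big]\ } \label{main}
\end{equation}
where $X_n$ is the $n$-th derivative at $s=0$ of the solution of $u={\cal E}(s-u/\theta_L)$. Lagrange
inversion gives
\begin{equation}
X_n=\sum_{r=1}^{n-1}\frac{(-\theta_L)^{1-r}}{r!}\,
\frac{d^{\,n+r-1}}{d\sigma^{n+r-1}}\,{\cal E}(\sigma)^r\Big|_{\sigma=0}, \label{lagrange}
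\end{equation}
for instance $X_2=2{\cal E}_2$ and $X_3=6{\cal E}_3-12{\cal E}_2^2/\theta_L$.

\subsection{Scaling of the cumulants with the size $L$}

We now write $\psi^{(n)}(1)=\Omega_nY_n$, with a deterministic scale $\Omega_n$ and a tight random
variable $Y_n$.

(i) In the glassy phase $0<\mu<1$, $\theta_L$ converges in law, and
\begin{equation}
\Omega_n=\overline\eta^{\,n}g^{n-1}L^{n-1/\mu},\qquad Y_n=\frac{X_n}{\theta_L^{n+1}}+o_P(1).
\label{scale1}
\end{equation}
The same scale applies to $n=1$, with $Y_1=-1/\theta_L+o_P(1)$.

(ii) At $\mu=1$, one has $\theta_L\simeq\ln L$. Only the term $r=1$ survives in Eq. \ref{lagrange}, and
\begin{equation}
\Omega_n=\overline\eta^{\,n}g^{n-1}\frac{L^{n-1}}{(\ln L)^{n+1}},\qquad Y_n=n!\,{\cal E}_n+o_P(1).
\label{scale2}
\end{equation}

(iii) For $1<\mu<2$, one has $\Sigma\simeq L\overline\tau$, and similarly
\begin{equation}
\Omega_n=\frac{\overline\eta^{\,n}}{\overline\tau^{\,n+1}}\,g^{n-1}L^{n/\mu-1},\qquad
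Y_n=n!\,{\cal E}_n+o_P(1). \label{scale3}
\end{equation}

\section{Lack of self-averaging on an arbitrary homogeneous graph}
\label{sec_nsa}

\subsection{Criterion in terms of the deepest traps}

We will establish the property
\begin{equation}
\lim_{\Delta\to0}\ \limsup_{L\to\infty}\ \sup_{c\in\mathbb R}\ \mathbb P\big(|Y_n-c|\le\Delta\big)=0,
\label{nsa}
\end{equation}
which is insensitive to $o_P(1)$ errors. The choice $c=0$ shows that $\Omega_n$ is the exact order of
magnitude. The supremum over $c$ shows that $Y_n$ does not concentrate, even along a subsequence.

Let $\xi_1>\xi_2>\dots$ be the ordered values of $\tau_x/a$, located at the sites $U_1,U_2,\dots$, so
that $\zeta=\sum_i\xi_i(\delta_{U_i}-\nu)$. We use two elementary facts.

(A) Given all the positions and all the $\xi_i$ with $i>m$, the vector $(\xi_1,\dots,\xi_m)$ has a
density bounded by $m!\,(\mu/\xi_{m+1})^m$. Both $\xi_1$ and $1/\xi_{m+1}$ are tight.

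(B) Fix a box in $\mathbb R^m$, a degree, and $c_0>0$. The volume of the part of the box where
$|Q|\le\Delta$ vanishes as $\Delta\to0$, uniformly over the polynomials $Q$ of at most that degree with a
coefficient of modulus at least $c_0$. Indeed, after division by their largest coefficient, these
polynomials lie in a compact set of non-zero polynomials, and the zero set of each of them has zero volume.

\subsection{The glassy phase $0<\mu<1$}

Condition as in (A) with $m=1$, so that $\theta_L$ is $\xi_1$ plus a constant. For $n=1$, Eq. \ref{nsa}
follows at once. For $n\ge2$, Eq. \ref{lagrange} shows that $Q=\theta_L^{n-2}X_n$ is a polynomial in
$\theta_L$ of degree at most $2n-2$. Its coefficient of degree $2n-2$ is the value $X_n^*$ of $X_n$ for a
single trap, that is for $\zeta=\delta_o-\nu$ and $\theta_L=1$.

For this single trap $s=\sigma+{\cal E}(\sigma)$. By Eq. \ref{anderson}, $\lambda=s/(gL)$ is then the top
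eigenvalue of $p-1+(\sigma/g)\,{\rm diag}(\delta_o)$. The eigenvector is the Laplace transform, at
$\lambda$, of the hitting time of $o$ by the continuous-time walk with generator $p-1$. Let $R$ be this
hitting time when the starting point is drawn from $p_{o\,\cdot}$. The eigenvalue equation at the site $o$
reads
\begin{equation}
\sigma=g\big(1+\lambda-\langle e^{-\lambda R}\rangle\big).
\end{equation}
Since $u=s-\sigma$, this gives
\begin{equation}
X_n^*=(-1)^n\,\frac{g\,\langle R^n\rangle}{(gL)^n}\qquad(n\ge2).
\end{equation}
The identities $u'(0)=0$ and $X_2^*=2\gamma_{oo}=2$ yield $\langle R\rangle=L-1$ and
$\langle R^2\rangle=2gL^2$. H\"older's inequality
$\langle R^n\rangle\ge\langle R^2\rangle^{n-1}/\langle R\rangle^{n-2}$ then gives the bound
\begin{equation}
|X_n^*|\ge2^{n-1},
\end{equation}
which does not depend on the graph.

On the event $\theta_L\le M$, the inequality $|X_n/\theta_L^{n+1}-c|\le\Delta$ implies
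$|Q-c\,\theta_L^{2n-1}|\le\Delta M^{2n-1}$. For every $c$, this polynomial in $\theta_L$ has the
coefficient $X_n^*$ in degree $2n-2$. Facts (A) and (B) apply, and $\theta_L$ is tight. Hence
\emph{Eq. \ref{nsa} holds in the glassy phase for every order $n$ and every sequence of homogeneous
graphs.}

\subsection{The region $1\le\mu<2$}

Here ${\cal E}_n$ is a polynomial in $\xi_1$, whose coefficient of degree $n$ is the single-trap value
$e_n={\cal E}_n(\delta_o-\nu)$. By (A) and (B), Eq. \ref{nsa} holds whenever $\liminf|e_n|>0$. Since
$e_2=1$, \emph{it holds for $V_{KS}$ on every sequence of homogeneous graphs.} The orders $n\ge3$ are
treated for explicit graphs in the next section.

\section{Application to the tori, the hypercube and the complete graph for $0<\mu<2$}
\label{sec_laws}

The limit laws involve the Poisson points of intensity $\mu\xi^{-1-\mu}d\xi$ on $]0,+\infty[$, again
denoted by $\xi_i$, and the sums $S_k=\sum_i\xi_i^k$ for $k>\mu$. In the glassy phase, we write
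$\theta=S_1$.

\subsection{Truncation to finitely many traps}

Let $\zeta^\delta=(1_{\tau>\delta a}\,\tau/a)^\circ$. Multilinearity together with Eqs \ref{multi} and
\ref{norms} gives, for each $\Delta>0$,
\begin{equation}
\lim_{\delta\to0}\limsup_{L\to\infty}\mathbb P\big(|{\cal E}_n(\zeta)-{\cal E}_n(\zeta^\delta)|>\Delta\big)=0.
\label{trunc}
\end{equation}
For $\mu<1$, the discarded traps contribute at most $C\delta^{1-\mu}$ on average to $\theta_L$.

This leads to a comparison principle. Put $\|\gamma\|^2=L^{-2}\sum_{x,y}\gamma_{xy}^2$. \emph{If a kernel
$\gamma'$ satisfies $|\gamma'_{xy}|\le1$, $\gamma'_{xx}=1$ and $\|\gamma-\gamma'\|\to0$, then replacing
$\gamma$ by $\gamma'$ in Eq. \ref{defE} changes ${\cal E}_n$ by $o_P(1)$.}

Indeed, Eq. \ref{trunc} holds for both kernels, so it suffices to consider $\zeta^\delta$. The number and
the rescaled depths of its traps are tight, and their positions are uniform and distinct. Expand each
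chain in the weights $\delta_{U_i}$ and $\nu$. Either a bond joins a trap to itself, and both kernels equal
one, or it joins an asymptotically uniform pair of sites, and the kernels differ by
$O(\|\gamma-\gamma'\|)$ in mean.

\subsection{The mean-field class}

Suppose that $\|\gamma\|\to0$. One can then take $\gamma'_{xy}=\delta_{x,y}$, and Eq. \ref{defE} becomes
${\cal E}=\sum_{r\ge2}\sum_x(\sigma\zeta_x-{\cal E}/L)^r$. By Eq. \ref{theta}, every term containing a
factor $1/L$ is $o_P(1)$, and $\sum_x\zeta_x^n=a^{-n}\sum_x\tau_x^n+o_P(1)$. Hence, jointly in law for all
$n\ge2$,
\begin{equation}
{\cal E}_n\longrightarrow S_n. \label{mf}
\end{equation}

For symmetric $p$, one has $\|\gamma\|^2={\rm Tr}\,G^2/({\rm Tr}\,G)^2\le t_{rel}/(gL)$, where the
relaxation time $t_{rel}$ is the largest eigenvalue of $G$. The standard values for the simple random walk
\cite{aldous} show that this ratio vanishes on the following graphs.

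(i) On the two-dimensional torus, $t_{rel}=O(L)$ and $g\simeq(\ln L)/\pi$.

(ii) On the torus of dimension $d\ge3$, $t_{rel}=O(L^{2/d})$, and $g$ tends to the mean number of visits
to the origin of the walk on $\mathbb Z^d$.

(iii) On the hypercube and on the complete graph, $t_{rel}=O(\ln L)$ and $g\to1$.

\subsection{The directed and biased rings}

On the directed ring, $g=(L-1)/(2L)$ and $\gamma_{x,x+k}=1-2k/(L-1)$ for $0\le k<L$. The eigenvalue
problem of Eq. \ref{anderson} is a first-order recursion, whose periodicity condition is
$\prod_x[1-(\sigma\zeta_x-{\cal E}/L)/g]=1$. Its logarithm reads
${\cal E}=\sum_{r\ge2}r^{-1}g^{1-r}\sum_x(\sigma\zeta_x-{\cal E}/L)^r$. The estimates leading to
Eq. \ref{mf} now give
\begin{equation}
{\cal E}_n\longrightarrow\frac{2^{n-1}}{n}\,S_n. \label{dir}
\end{equation}

On the ring with fixed jump probabilities $p_+>p_->0$, the gambler's ruin formula gives the mean hitting
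time $k/(p_+-p_-)+O\big(L(p_-/p_+)^{L-k}\big)$ from $x$ to $x+k$. By Eq. \ref{hitting},
$g\to1/[2(p_+-p_-)]$, and $\gamma$ approaches the kernel of the directed ring in the norm $\|\cdot\|$. So
Eq. \ref{dir} holds as well.

Since the law of $S_n$ has no atoms, Eqs \ref{mf} and \ref{dir} imply Eq. \ref{nsa} for all $n\ge2$ when
$1\le\mu<2$.

\subsection{The symmetric ring}

The mean hitting time at distance $k$ is $k(L-k)$. Hence $g\simeq L/6$, and $\gamma_{x,x+k}$ converges
uniformly, with $r=k/L\in[0,1]$, to
\begin{equation}
\gamma(r)=1-6r(1-r)=\sum_{j\ne0}\hat\gamma_j\,e^{2i\pi jr},\qquad\hat\gamma_j=\frac{3}{\pi^2j^2}.
\end{equation}
At fixed $\delta$, the ${\cal E}_n(\zeta^\delta)$ converge in law to the same expressions on the unit
circle, with the Poisson depths $\xi_i>\delta$ placed at independent uniform points $U_i$. By
Eq. \ref{trunc}, these expressions are Cauchy in probability as $\delta\to0$. The ${\cal E}_n$ therefore
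converge jointly in law (together with $\theta_L$ when $\mu<1$) to the perturbation coefficients of the top
eigenvalue of
\begin{equation}
\frac1{12}\frac{d^2}{dr^2}+\sigma\sum_i\xi_i\,[\delta(r-U_i)-1]. \label{sym}
\end{equation}

It remains to check Eq. \ref{nsa} for $1\le\mu<2$. The coefficient of $\xi_1\cdots\xi_n$ in ${\cal E}_n$
converges uniformly to a continuous function $K(U_1,\dots,U_n)$ on the circle. For any potential $f$ of
zero mean, it satisfies $\int K\prod_if(r_i)\,dr_i=n!\,{\cal E}_n(f)$. Take
$f=e^{2i\pi r}+c\,e^{-2i\pi(n-1)r}$. Conservation of momentum gives ${\cal E}_j(f)=O(c^2)$ for $j<n$, so
only the chain $[f]_n$ contributes at first order in $c$:
\begin{equation}
{\cal E}_n(f)=c\sum_{j=0}^{n-1}\ \prod_{k=1}^{j}\hat\gamma_k\prod_{k=1}^{n-1-j}\hat\gamma_k+O(c^2).
\end{equation}
This sum is positive, so $K$ is not identically zero, and $|K|>c_0$ has positive probability for some
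$c_0>0$. The $m$ deepest traps contain $\lfloor m/n\rfloor$ disjoint groups with asymptotically
independent positions. At least one group gives a coefficient of modulus above $c_0$, with a probability
tending to one as $m\to\infty$. Facts (A) and (B) then give Eq. \ref{nsa}.

\subsection{Explicit limit laws in the glassy phase}

In the glassy phase, the scale $\Omega_n/\overline\eta^{\,n}$ is thus of order $L^{2n-1-1/\mu}$ on the
symmetric ring, $L^{n-1/\mu}(\ln L)^{n-1}$ in two dimensions, and $L^{n-1/\mu}$ on the other graphs above.

Consider the generating series $\Psi(t)=\sum_{n\ge1}Y_nt^n/n!$ of the limit variables. By
Eqs \ref{rescale} and \ref{scale1}, $\Psi=-\sigma$ where $\theta\sigma+{\cal E}(\sigma)=t$. For the
classes of Eqs \ref{mf} and \ref{dir} respectively, $\Psi$ is therefore the solution of
\begin{equation}
\sum_i\frac{\xi_i\Psi}{1+\xi_i\Psi}=-t,\qquad\qquad\frac12\sum_i\ln(1+2\xi_i\Psi)=-t.
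\end{equation}
In both classes $Y_2=2S_2/\theta^3$, while $Y_3=b\,S_3/\theta^4-12S_2^2/\theta^5$ with $b=6$ and $b=8$
respectively. On the directed ring in particular,
\begin{equation}
\frac{V_{KS}}{\overline\eta^{\,2}L^{2-1/\mu}}\longrightarrow\frac{S_2}{\theta^3}.
\end{equation}
This is the limit law left open in Ref. \cite{monthus}. All its moments are given in Eq. \ref{moments}.

\section{Application to the directed ring and to rapidly mixing graphs for any $\mu>1$}
\label{sec_large}

\subsection{Power counting for the recursion on the cumulants}

In both applications, the pressure $\psi=\sum_m\psi_m\epsilon^m$ solves an equation
$\sum_{j+k\ge1}A_{jk}\epsilon^j\psi^k=0$ with $A_{01}=\Sigma/L$ and $A_{10}=H/L$. Its order $n\ge2$ reads
\begin{equation}
\frac\Sigma L\,\psi_n=-A_{0n}(-h_{KS})^n-{\sum}'A_{jk}\,\psi_{m_1}\cdots\psi_{m_k}, \label{rec}
\end{equation}
where the primed sum runs over $j+m_1+\dots+m_k=n$, with $k$ and all the $m_i$ at most $n-1$.

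Let $b_k$ be the scale of $L^{-1}\sum_x\tau_x^k$, namely $1$ for $k<\mu$, $\ln L$ for $k=\mu$, and
$L^{k/\mu-1}$ for $k>\mu$. We need to compare the product $b_kb_{m_1}\cdots b_{m_k}$ with $b_n$. For
$n\le\mu$ this product equals one. For $n>\mu$, let $r$ be the number of indices among
$k,m_1,\dots,m_k$ that are at least $\mu$.

If $r\le1$, the product is at most of order $b_{n-1}$. If $r\ge2$, the relation
$(k-1)+\sum_i(m_i-1)\le n-1$ bounds its power of $L$ by
\begin{equation}
\frac{n-1-r(\mu-1)}{\mu}=\Big(\frac n\mu-1\Big)-\frac{(r-1)(\mu-1)}{\mu}.
\end{equation}
So for $n>\mu$, the product always carries a strictly smaller power of $L$ than $b_n$.

\subsection{The transitions at $\mu=n$ on the directed ring}

On the directed ring, Eq. \ref{eigen} gives the product formula $\prod_x(1+v_x)=1$ of
Ref. \cite{monthus}. We take $A_{jk}=L^{-1}\sum_x\alpha_{jk}(\tau_x)$, where the $\alpha_{jk}$ are the
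Taylor coefficients of $\ln(1+v)$. From Eq. \ref{defv}, $|\alpha_{jk}|\le C\tau^k$ except for
$\alpha_{10}=\eta$, and $\alpha_{0n}=(-1)^{n-1}\tau^n/n+O(\tau^{n-1})$.

Hence $A_{jk}=O_P(b_k)$, and Eq. \ref{rec} gives $\psi_n=O_P(b_n)$ by induction. For $n\ge\mu$, the primed
sum is $o_P(b_n)$. This yields three regimes for each $n\ge2$.

(i) For $\mu>n$, the law of large numbers applies to every $A_{jk}$ involved. So $\psi^{(n)}(1)$ converges
to the deterministic value obtained from Eq. \ref{rec} with $A_{jk}$ replaced by $\overline{\alpha_{jk}}$.

(ii) For $\mu=n$, in probability,
\begin{equation}
\frac{\psi^{(n)}(1)}{\ln L}\longrightarrow(n-1)!\,\frac{\overline\eta^{\,n}}{\overline\tau^{\,n+1}}.
\end{equation}

(iii) For $1<\mu<n$, jointly in law over all such $n$,
\begin{equation}
\frac{\psi^{(n)}(1)}{L^{n/\mu-1}}\longrightarrow(n-1)!\,\frac{\overline\eta^{\,n}}{\overline\tau^{\,n+1}}\,S_n,
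\end{equation}
where $S_n$ is a positive L\'evy stable variable of index $\mu/n$.

Together with Eqs \ref{scale1}, \ref{scale2} and \ref{dir}, this determines the behavior of every cumulant
for every $\mu>0$ on the directed ring.

\subsection{Rapidly mixing graphs}

Fix $n>\mu>1$, and suppose that $B=\sum_y|G_{xy}|\le L^{\delta_0}$, for a small $\delta_0>0$ that depends
only on $n$ and $\mu$. Since $B$ is at most a constant times the mixing time of the continuous-time walk,
this covers the complete graph, the hypercube, the transitive expanders, and the tori of large enough
dimension. Below, $\lesssim$ denotes a bound in probability up to a factor $L^{C\delta_0}$, which also
absorbs the logarithms.

We take for $A_{jk}$ the coefficients of Eq. \ref{secular} divided by $L$. The identity
$\partial_\beta G^{[\beta]}=G^{[\beta]}(\partial_\beta p^{[\beta]})G^{[\beta]}$ bounds the absolute row
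sums of $\partial_\beta^jG^{[\beta]}$ at $\beta=1$ by $CB^{j+1}$. By Eq. \ref{vbounds}, each term of
$A_{jk}$ contains at most $k$ powers of the trapping times. H\"older's inequality under $\mathbb E_M$
then gives $A_{jk}\lesssim b_k$, and hence $\psi_m\lesssim b_m$ by induction. For $\delta_0$ small enough,
the primed sum in Eq. \ref{rec} is negligible with respect to $b_n$.

In $A_{0n}$, the only term with $n$ powers of the trapping times is
\begin{equation}
\frac{(-1)^{n-1}}{L}\sum_{x_1,\dots,x_n}\tau_{x_1}G_{x_1x_2}\tau_{x_2}\cdots G_{x_{n-1}x_n}\tau_{x_n},
\end{equation}
and the others are $\lesssim b_{n-1}$. When the $x_i$ are not all equal, $\mathbb E_M\prod_i\tau_{x_i}$
factorizes into moments of orders $n_1,n_2,\dots$, all smaller than $n$ and with sum $n$. Their product is
$\lesssim b_{n-1}$ because $\mu>1$. Thus
$A_{0n}=(-1)^{n-1}g^{n-1}L^{-1}\sum_x\tau_x^n+o_P(b_n)$. With the scale $\Omega_n$ of Eq. \ref{scale3},
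we conclude that in law
\begin{equation}
\frac{\psi^{(n)}(1)}{\Omega_n}\longrightarrow n!\,S_n\qquad\text{for }n>\mu>1.
\end{equation}

\subsection{Breakdown of the universal scaling for $\mu>2$}

Some restriction on the graph is necessary for $\mu>2$. On the symmetric ring, the second order of
Eq. \ref{secular} gives $V_{KS}=2F^{\sf T}GF/\Sigma+O_P(1)$, with $F_x=\eta(\tau_x)-h_{KS}\tau_x$. The
matrix $G$ is non-negative, and its eigenvalue on the lowest Fourier mode is of order $L^2$. By the Central
Limit Theorem, the component of $F$ on this normalized mode has a non-degenerate Gaussian limit. So
$V_{KS}$ is at least of order $L$, whereas Eq. \ref{scale3} would give $L^{2/\mu}$. The range of
section \ref{sec_series} therefore cannot be extended to any $\mu>2$.

\section{Conclusion}
\label{sec_conclusion}

We have obtained the large-size behavior of all the cumulants of the trajectory information for random
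trap models, in discrete and in continuous time. For $0<\mu<2$, the graph enters their scale only through
its mean hitting time and its entropy per jump. In the glassy phase, every cumulant is non-self-averaging
on every homogeneous graph. We have identified the joint limit laws on the usual lattices, and located the
transition of order $n$ at $\mu=n$ on the directed ring.

Two questions remain open. For $1\le\mu<2$ and $n\ge3$, Eq. \ref{main} holds on every homogeneous graph,
but we have proved Eq. \ref{nsa} only when $\liminf|e_n|>0$ or for the graphs of sections \ref{sec_laws}
and \ref{sec_large}. For $\mu\ge2$, we have not determined the limit laws on graphs such as the
low-dimensional symmetric tori, where slow Fourier modes compete with the deepest traps.

\appendix

\section{Bounds on the Green function}
\label{app_green}

Let $T_y$ be the number of jumps needed to hit $y$, and let $\langle\cdot\rangle_x$ be the average for the
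walk started at $x$. For an irreducible chain with uniform steady state, one has the classical identity
(Chapter 2 of Ref. \cite{aldous})
\begin{equation}
G_{xy}=G_{yy}-\frac{\langle T_y\rangle_x}{L}. \label{hitting}
\end{equation}
Since the rows and the columns of $G$ sum to zero, the average of $\langle T_y\rangle_x$ over either $x$
or $y$ equals $gL$. The times $T_y$ along one path are distinct non-negative integers, so
$gL\ge(L-1)/2$ and $g\ge1/4$. Averaging the inequality
$\langle T_y\rangle_x\le\langle T_{x'}\rangle_x+\langle T_y\rangle_{x'}$ over $x'$ gives
$\langle T_y\rangle_x\le2gL$, hence $|G_{xy}|\le g$.

By Markov's inequality and the Markov property, $T=T_y$ then has an exponential tail on the scale $gL$.
So $\langle T^2e^{cT/(gL)}\rangle_x\le C(gL)^2$ for some $c>0$.

The likelihood ratio of $k$ jumps under $p^{[1+\epsilon]}$ with respect to $p$ is
$D_k(\epsilon)=\exp[\epsilon Z_k-k\chi(\epsilon)]$, where $Z_k$ is the sum of $\ln p+\eta_0$ along the
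path. For small complex $\epsilon$, one has $|\chi(\epsilon)|\le C|\epsilon|^2$, and so
$|D_k(\epsilon)|^2\le D_k(2\,{\rm Re}\,\epsilon)\,e^{Ck|\epsilon|^2}$. Since
$\langle D_T(2\,{\rm Re}\,\epsilon)\rangle_x=1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\langle T|D_T(\epsilon)|\rangle_x\le\big\langle T^2e^{CT|\epsilon|^2}\big\rangle_x^{1/2}\le C\,gL
\qquad\text{for }|\epsilon|\le c'/\sqrt{gL}.
\end{equation}
The mean hitting time $\langle TD_T(\epsilon)\rangle_x$ of the deformed walk is thus holomorphic and
bounded by $CgL$ in this disc. Cauchy's estimates and Eq. \ref{hitting} for $p^{[\beta]}$ yield the last
bound of Eq. \ref{gbounds}.

\section{Bound on multilinear sums of the trapping times}
\label{app_multi}

The separation of large and small weights in multilinear sums with heavy tails is a known method, used for
directed polymers \cite{berger} and for polynomial chaos \cite{gomez}. Here the kernels are bounded but
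sites may be repeated, and we give a direct proof of Eq. \ref{multi}.

After summation over the sites that carry $\nu$, the chain has the form
$\sum K(x_1,\dots,x_r)\prod_if_i^\circ(x_i)$ with a deterministic kernel $|K|\le1$. Subtracting a constant
does not change $f_i^\circ$, so we may assume $\mathbb E_Mf_i=0$, which at most doubles $N(f_i)$. Next we
transfer the empirical centering from $f_i$ to the variable $x_i$ of $K$. This replaces $f_i^\circ(x_i)$ by
$f_i(\tau_{x_i})$, and leaves $|K|\le2^r$.

Now split the sum according to the partition of $\{1,\dots,r\}$ defined by the coinciding sites. A block
$J$ carries the function $f_J=\prod_{i\in J}f_i$. With $N_J=\prod_{i\in J}N(f_i)$, one has
\begin{equation}
L\,|\mathbb E_Mf_J|\le N_J,\qquad L\,\mathbb E_Mf_J^2\le N_J^2. \label{blocks}
\end{equation}
The first mean vanishes for a singleton, and is bounded by the Cauchy-Schwarz inequality otherwise.

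Write each $f_J$ as its mean plus a centered variable, and sum over the sites of the blocks that carry
their mean. Each such block contributes a factor at most $N_J$ to the bound on the kernel. What remains is
a sum, over $k\le r$ distinct sites, of products of independent centered variables. Two such products are
orthogonal unless they involve the same set of sites. The second moment is therefore at most $k!$ times
the squared bound on the kernel times the product of $L\,\mathbb E_Mf_J^2$ over the remaining blocks. With
Eq. \ref{blocks}, this proves Eq. \ref{multi}.

\section{Reminder on L\'evy sums and Poisson points}
\label{app_levy}

We use the following classical facts \cite{lepage,feller}. The ordered values of $\tau_x/a$ converge in
law to the Poisson points $\xi_i$. Jointly with them, $a^{-k}\sum_x\tau_x^k\to S_k$ for all $k>\mu$, where
for $t_k\ge0$
\begin{equation}
\overline{\exp\Big(-\sum_kt_kS_k\Big)}
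=\exp\Big[-\int_0^\infty\big(1-e^{-\sum_kt_k\xi^k}\big)\,\mu\,\xi^{-1-\mu}d\xi\Big]. \label{laplace}
\end{equation}
The variable $S_k$ is positive and stable of index $\mu/k$, and it has a density. For $k<\mu$ the law of
large numbers holds, while for $k=\mu$ one has $\sum_x\tau_x^k/(L\ln L)\to1$ in probability.

For $\mu<1$, differentiating Eq. \ref{laplace} $k$ times with respect to $t_2$ at $t_2=0$ gives
\begin{equation}
\overline{S_2^k\,e^{-t\theta}}=e^{-\Gamma(1-\mu)t^\mu}\sum_{\cal B}\prod_{J\in{\cal B}}
\mu\,\Gamma(2|J|-\mu)\,t^{\mu-2|J|},
\end{equation}
where ${\cal B}$ runs over the set partitions of $\{1,\dots,k\}$. Integration against
$t^{3k-1}dt/\Gamma(3k)$ yields
\begin{equation}
\overline{\Big(\frac{S_2}{\theta^3}\Big)^k}
=\frac{1}{\mu\,\Gamma(3k)\,\Gamma(1-\mu)^{k/\mu}}\sum_{\cal B}\Gamma\Big(|{\cal B}|+\frac k\mu\Big)
\prod_{J\in{\cal B}}\frac{\mu\,\Gamma(2|J|-\mu)}{\Gamma(1-\mu)}. \label{moments}
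\end{equation}

\end{document}
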